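\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\wh}[1]{\widehat{#1}}
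\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Homogeneous coordinates for schemes]
{Homogeneous coordinates \\ for schemes with affine diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchtold and Hausen showed that the Picard graded coordinate ring is a fully faithful functor on divisorial varieties with finitely generated Picard group and constant units. We construct a fully faithful homogeneous coordinate ring functor on all quasicompact schemes with affine diagonal over any ring, and thus on all separated varieties. For locally factorial varieties with constant units it gives the Cox ring. On divisorial schemes, a subring extends the functor of Berchtold and Hausen to an equivalence with an explicit category of graded rings. We prove that this second functor cannot be continued to any nondivisorial scheme. For normal varieties with constant units, we determine when the first functor can be realized in finite type.
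\end{abstract}

\maketitle

\section*{Introduction}

A morphism of projective spaces is a list of forms, and so it is a graded homomorphism of polynomial rings. One would like to have such a description for arbitrary varieties: each variety should carry one graded ring, and every morphism should come from a homomorphism of these rings. After the work of Cox~\cite{Co} and Kajiwara~\cite{Ka} on toric varieties, Berchtold and Hausen~\cite[Thm.~5.7]{BH} proved that the ring
$$ \bigoplus_{[L] \in \Pic(X)} H^0(X,L), $$
together with a datum recording the irrelevant locus, is a fully faithful functor. Their varieties $X$ are defined over an algebraically closed field $\KK$, are divisorial in the sense of~\cite{Bo}, satisfy $\cO^*(X) = \KK^*$ and have a finitely generated Picard group. In characteristic $p$, they also exclude $p$-torsion in $\Pic(X)$ and require $\KK^*$ to be of infinite rank. For normal $X$ with $\cO(X) = \KK$, they obtain an equivalence of categories~\cite[Thm.~7.3]{BH}.

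The rings themselves have since been constructed much more generally, see~\cite{ADHL}. Derenthal and Pieropan~\cite{DP} study them, and their functorial properties, over nonclosed fields; they keep constant units and finitely generated grading groups. Hochenegger, Martinengo and Tonini~\cite{HMT} construct Picard graded rings on all algebraic stacks, and Bechtold~\cite{Bec} characterizes the class group graded Cox rings of Krull schemes. In this generality, however, morphisms need not lift to the rings. For the Picard grading this is caused by units, see Example~\ref{torus}. For the class group grading it is caused by Weil divisors, which cannot be pulled back, see~\cite{Ber}. The known remedy, due to Brown and Buczy\'nski~\cite{BB} for toric varieties and to Buczy\'nski and K\c{e}dzierski~\cite{BK} and Hochenegger and Martinengo~\cite{HM} for Mori dream spaces, is to extend the ring of the source by roots that depend on the given morphism.

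Here we show that all the hypotheses of~\cite[Thm.~5.7]{BH} can be replaced by a single necessary one. We work over any ring $k$ and consider {\em graded quasiaffine algebras}. These are pairs $(A,I)$ of a graded ring and an ideal such that $\wh{X} = \Spec(A) \setminus V(I)$ has $A$ as its ring of functions and admits a good quotient $X$, see Definition~\ref{qadef}. A morphism is an equivalence class of graded homomorphisms; for the algebras of~\cite{BH} the equivalence relation is the one used there. The quotient $X$ is always quasicompact with affine diagonal. Our main result says that functorial coordinates exist in this whole range, see Theorem~\ref{main} and Corollary~\ref{locfact}:

\begin{introthm}
There is a fully faithful contravariant functor $X \mapsto A(X)$ from the category of all quasicompact $k$-schemes with affine diagonal to the category of graded quasiaffine algebras, such that $X$ is naturally the quotient of $A(X)$. If $X$ is a locally factorial variety with constant units, then $A(X)$ is its Cox ring.
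\end{introthm}

In particular, the theorem covers every separated variety, including the nonnormal ones and the complete ones with trivial Picard group. The ring $A(X)$ is built from two ingredients. The first is the {\em Picard algebra}, which consists of the line bundles of $X$ and of roots of its global units. The second replaces the missing line bundles: it consists of $\ZZ^r$-graded $\cO_X$-algebras generated in the degrees $\pm e_1, \ldots, \pm e_r$. Unlike Weil divisors, such algebras can be pulled back along every morphism, and on a locally factorial variety they all map to the Picard algebra.

For a divisorial scheme, the first ingredient suffices. It gives a subring $P(X)$ of $A(X)$ which is {\em freely graded}, that is, $\wh{X} \to X$ is a principal bundle. The second result contains~\cite[Thm.~5.7]{BH} and extends the equivalence~\cite[Thm.~7.3]{BH}, see Theorem~\ref{equiv} and Remark~\ref{compare}:

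\begin{introthm}
The functor $X \mapsto P(X)$ is a contravariant equivalence from the category of all divisorial $k$-schemes to the category of algebras of Picard type. If the group $\cO^*(X)$ is divisible, e.g.~equal to $\KK^*$, then $P(X)$ is graded by $\Pic(X)$. On the varieties considered in~\cite{BH}, it is the functor constructed there.
\end{introthm}

Being of Picard type is a ring theoretic condition on the homogeneous units and on the factorization of matrices of rank one, see Definition~\ref{pictype}.

It is natural to ask for a single functor having both virtues: defined on all separated varieties, and equal to $P$ on the divisorial ones. We show that not even one nondivisorial scheme can be added to the domain of $P$, see Theorem~\ref{sharp}:

\begin{introthm}
Let $(B,J)$ be a graded quasiaffine algebra whose quotient $Y$ is not divisorial. Then there are a scheme $X$ with an ample line bundle and a morphism $X \to Y$ which is not induced by any homomorphism $(B,J) \to P(X)$. If $Y$ is a variety, then $X$ can be taken to be a quasiprojective variety.
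\end{introthm}

The construction of $A(X)$ involves a choice. Different choices give canonically isomorphic objects of our category, but the underlying rings may differ, and they can be very large. We do not give a ring theoretic description of the essential image of $A$. For a normal variety with constant units, we prove in Section~\ref{section5} that the Cox ring is a quotient of $A(X)$. Moreover, one can achieve a finitely generated grading group and an $\wh{X}$ of finite type if and only if $\Cl(X)$ is finitely generated and the Cox sheaf is locally of finite type. This applies to all Mori dream spaces, whether divisorial or not.

\tableofcontents

\section{Graded quasiaffine algebras and their quotients}\label{section1}

This section sets up the target category and reduces full faithfulness to a lifting problem for sheaves. The framework is modelled on~\cite[Secs.~1, 2]{BH}; compare also the quotient presentations of~\cite{AHS} and the multihomogeneous spectra of~\cite{BS}.

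Schemes and algebras are taken over a fixed commutative ring $k$. The objects of our categories are assumed to be nonempty, respectively nonzero. A {\em variety} is a reduced scheme of finite type over an algebraically closed field $k = \KK$. Normal and locally factorial schemes are understood to be noetherian and integral. A scheme is {\em divisorial} if it is quasicompact and covered by affine open sets $X_s$, where $X_s$ is the nonvanishing locus of a global section $s$ of a line bundle.

Gradings are by arbitrary abelian groups, with $k$ acting in degree zero. A {\em graded homomorphism} from a $\Gamma$-graded algebra $B$ to a $\Lambda$-graded algebra $A$ is an algebra homomorphism $\mu$ together with a group homomorphism $\wt{\mu} \colon \Gamma \to \Lambda$ such that $\mu(B_e) \subset A_{\wt{\mu}(e)}$ for all $e$. For homogeneous $f \in A$, we write $A_{(f)}$ for the degree zero part of $A_f$.

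\begin{defi}\label{sheafdef}
A {\em coordinate sheaf} on a quasicompact quasiseparated scheme $X$ is a quasicoherent graded $\cO_X$-algebra $\cA = \bigoplus_{d \in \Lambda} \cA_d$ with $\cA_0 = \cO_X$. A {\em homomorphism} of coordinate sheaves is a graded homomorphism of $\cO_X$-algebras. Let $q \colon \wh{X} \to X$ denote the relative spectrum of $\cA$.
\begin{enumerate}
\item A homogeneous $f \in \cA(X)$ is a {\em chart} if $\wh{X}_f = q^{-1}(U)$ holds with an affine open $U \subset X$. We call $\cA$ {\em ample} if these sets $U$ cover $X$.
\item We call $\cA$ {\em free} if $\cA_d \cA_{-d} = \cO_X$ holds for every $d \in \Lambda$.
\end{enumerate}
\end{defi}

Thus $q$ is a good quotient for the action of $\Spec(k[\Lambda])$ on $\wh{X}$. We collect some immediate properties.

\begin{rem}\label{basic}
\begin{enumerate}
\item Since $\cO_X$ is a direct summand of $\cA$, the map $q$ is surjective, and pulling back functions is injective. Hence $q^{-1}(U) \to U$ is an epimorphism of schemes for every open $U \subset X$.
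\item Pullbacks of coordinate sheaves are coordinate sheaves. So is the tensor product of any family of coordinate sheaves, graded by the direct sum of the grading groups. Homomorphisms from all the factors to a coordinate sheaf $\cA$ combine to a homomorphism from the tensor product to $\cA$.
\item Ampleness is preserved by pullback along affine morphisms. If $\cB \to \cA$ is a homomorphism and $\cB$ is ample, then so is $\cA$, since charts map to charts.
\item The sheaf $\cA$ is free if and only if each $\cA_d$ is locally generated by a unit of $\cA$. This is preserved by pullback. In this case the $\cA_d$ are line bundles, we have $\wh{X}_f = q^{-1}(X_f)$ for homogeneous $f$, and any homomorphism $\mu \colon \cA \to \cA'$ maps $\cA_d$ isomorphically onto $\cA'_{\wt{\mu}(d)}$.
\end{enumerate}
\end{rem}

\begin{defi}\label{qadef}
A {\em graded quasiaffine algebra} is a pair $(A,I)$ of a graded algebra and an ideal for which there are homogeneous $f_1, \ldots, f_r \in A$ as follows:
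\begin{enumerate}
\item $I = \sqrt{\gen{f_1, \ldots, f_r}}$ holds, and $0 \to A \to \prod_i A_{f_i} \to \prod_{i,j} A_{f_if_j}$ is exact.
\item For all $i,j$, the map $\Spec(A_{(f_if_j)}) \to \Spec(A_{(f_i)})$ is an open embedding, and $A_{f_i} \otimes_{A_{(f_i)}} A_{(f_if_j)} \to A_{f_if_j}$ is bijective.
\end{enumerate}
We call $f_1, \ldots, f_r$ an {\em atlas}. We say that $(A,I)$ is {\em freely graded} if in addition $(A_{f_i})_d (A_{f_i})_{-d} = A_{(f_i)}$ holds for all $i$ and all degrees $d$.
\end{defi}

\begin{lemma}\label{objects}
Let $\cA$ be an ample coordinate sheaf on $X$, and let $f_1, \ldots, f_r$ be charts whose open sets $U_i$ cover $X$. Put $A := \cA(X)$ and $I := \sqrt{\gen{f_1, \ldots, f_r}}$.
\begin{enumerate}
\item The diagonal of $X$ is affine, $(A,I)$ is a graded quasiaffine algebra with atlas $f_1, \ldots, f_r$, and $\wh{X} = \Spec(A) \setminus V(I)$. In particular, $I$ depends only on $\cA$.
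\item Every graded quasiaffine algebra with an atlas arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\wh{X}$ is quasicompact and quasiseparated, we have $\cO(\wh{X}_f) = A_f$ for all $f \in A$. So $\wh{X} \to \Spec(A)$ is an open embedding with image $\bigcup D(f_i)$. This gives~\ref{qadef}~(i). The set $W := U_i \cap U_j$ is quasicompact and separated, and $q^{-1}(W) = D(f_if_j)$ is affine. For any quasicoherent $\mathcal{F}$ on $W$, the group $H^1(W,\mathcal{F})$ is a direct summand of $H^1(q^{-1}(W), q^*\mathcal{F}) = 0$. By Serre's criterion, $W$ is affine, with ring $A_{(f_if_j)}$. Thus the diagonal of $X$ is affine, and~\ref{qadef}~(ii) holds.

Conversely, given an atlas, consider $q_i \colon D(f_i) \to U_i := \Spec(A_{(f_i)})$. By~\ref{qadef}~(ii), the scheme $U_{ij} := \Spec(A_{(f_if_j)})$ is open in $U_i$ and in $U_j$, and $q_i^{-1}(U_{ij}) = D(f_if_j)$. The affine set $U_{ij} \cap U_{il} \subset U_i$ has inverse image $D(f_if_jf_l)$. Hence it is the image of $D(f_if_jf_l)$, and its ring is $A_{(f_if_jf_l)}$. This description is symmetric in $i,j,l$. So the $U_i$ glue to a scheme $X$, and the $q_i$ glue to an affine morphism $q$. The direct image of the structure sheaf under $q$ is a coordinate sheaf with charts $f_i$. By~\ref{qadef}~(i), its ring of global sections is $A$.
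\end{proof}

\begin{defi}\label{morphdef}
A {\em homomorphism} $(B,J) \to (A,I)$ of graded quasiaffine algebras is a graded homomorphism $\mu \colon B \to A$ with $I \subset \sqrt{\gen{\mu(J)}}$. Two homomorphisms $\mu, \nu$ are {\em equivalent} if $(B,J)$ has an atlas $g_1, \ldots, g_n$ such that
$$ I \subset \sqrt{\gen{\mu(g_1)\nu(g_1), \ldots, \mu(g_n)\nu(g_n)}} $$
and, for each $j$, the two maps $B_{(g_j)} \to A_{\mu(g_j)\nu(g_j)}$ given by $\mu$ and $\nu$ coincide.
\end{defi}

\begin{prop}\label{morphisms}
Let $(A,I)$ and $(B,J)$ arise from ample coordinate sheaves $\cA$ on $X$ and $\cB$ on $Y$, and let $\Gamma$ be the grading group of $\cB$.
\begin{enumerate}
\item Taking global sections is a bijection from the pairs consisting of a morphism $\varphi \colon X \to Y$ and a homomorphism $\varphi^*\cB \to \cA$ to the homomorphisms $\mu \colon (B,J) \to (A,I)$. We say that $\mu$ {\em induces} $\varphi$.
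\item Two homomorphisms are equivalent if and only if they induce the same morphism.
\item If $\cB$ is free, then $\mu$ and $\nu$ are equivalent if and only if there is a homomorphism $c$ from $\Gamma$ to the group of homogeneous units of $A$ with $\nu(g) = c(e)\mu(g)$ for all $e \in \Gamma$ and $g \in B_e$.
\end{enumerate}
\end{prop}

\begin{proof}
The condition on the ideals means that $\Spec(\mu)$ restricts to a morphism $\wh{\varphi} \colon \wh{X} \to \wh{Y}$. So every pair as in~(i) gives a homomorphism. Conversely, let $\mu$ be given, and choose charts $g_j$ of $\cB$ whose open sets $V_j$ cover $Y$. For $x \in X$, the $\mu(g_j)$ generate the unit ideal of $\cA_x$. Taking degree zero parts, we get $1 = \sum a_j \mu(g_j)$ with all summands in the local ring $\cO_{X,x}$. Hence some $\mu(g_j)$ is a unit of $\cA_x$.

Let $W_j \subset X$ be the open set on which $\mu(g_j)$ is a unit of $\cA$. We just saw that these sets cover $X$. The degree zero part of $B_{g_j} \to \cA(W_j)$ defines $\varphi_j \colon W_j \to V_j$ with $\varphi_j \circ q_X = q_Y \circ \wh{\varphi}$ over $W_j$. By Remark~\ref{basic}~(i), the $\varphi_j$ glue to the unique $\varphi$ with $\varphi \circ q_X = q_Y \circ \wh{\varphi}$. Now $\wh{\varphi}$ amounts to a map $\varphi^*\cB \to \cA$, which is graded because it is so over each $W_j$. This proves~(i).

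Applied to the identity, (i) shows that $(B,J)$ determines $(Y,\cB)$ up to canonical isomorphism. So, by Lemma~\ref{objects}, any atlas $g_1, \ldots, g_n$ of $(B,J)$ consists of charts of $\cB$. The conditions of Definition~\ref{morphdef} then say that the sets $\wh{X}_{\mu(g_j)\nu(g_j)}$ cover $\wh{X}$ and that the two morphisms $\wh{X} \to Y$ agree on each of them. By Remark~\ref{basic}~(i), this implies that $\mu$ and $\nu$ induce the same morphism. If, conversely, both induce $\varphi$, then $\wh{X}_{\mu(g_j)}$ and $\wh{X}_{\nu(g_j)}$ are both the inverse image of $V_j$ under $\varphi \circ q_X$, and the conditions hold.

For~(iii) we argue as in~\cite[Prop.~5.3]{BH}. Suppose that $\mu$ and $\nu$ induce the same morphism. If $u$ is a local unit of $\cB$ of degree $e$, then $\nu(u)/\mu(u)$ does not depend on $u$. These quotients glue to a homogeneous unit $c(e)$ with the required properties. The converse is clear from Definition~\ref{morphdef}.
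\end{proof}

Consequently, we have defined an equivalence relation, and it is compatible with composition. The {\em category of graded quasiaffine algebras} has the equivalence classes as its morphisms. We call $X$ the {\em quotient} of $(A,I)$; it is a faithful contravariant functor of $(A,I)$. The algebra $(A,I)$ is freely graded if and only if $\cA$ is free. The following criterion is immediate from Proposition~\ref{morphisms}.

\begin{coro}\label{criterion}
Suppose that each object $X$ of a full subcategory of the category of $k$-schemes is equipped with an ample coordinate sheaf $\cA_X$, and that for each morphism $\varphi \colon X \to Y$ there exists a homomorphism $\varphi^*\cA_Y \to \cA_X$. Then the global sections of the $\cA_X$ form a fully faithful contravariant functor to the category of graded quasiaffine algebras. Its composition with the quotient functor is naturally isomorphic to the identity. \qed
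\end{coro}

\section{Picard algebras}\label{section2}

We now construct the smallest free coordinate sheaf to which all free coordinate sheaves map. In this section, $X$ is any quasicompact quasiseparated scheme. For a free coordinate sheaf $\cP$ graded by $\Lambda$, let $G(\cP)$ be the group of homogeneous units of $\cP(X)$. The degree map and $d \mapsto [\cP_d]$ form an exact sequence
\begin{equation}\tag{$*$}
1 \longrightarrow \cO^*(X) \longrightarrow G(\cP) \longrightarrow \Lambda \longrightarrow \Pic(X).
\end{equation}
Recall that a {\em divisible hull} of an abelian group $G$ is a divisible group containing $G$ in which every nontrivial subgroup meets $G$ nontrivially. Divisible hulls exist, and divisible groups are injective $\ZZ$-modules.

\begin{defi}
A {\em Picard algebra} on $X$ is a free coordinate sheaf $\cP$ such that $\Lambda \to \Pic(X)$ is onto and $G(\cP)$ is a divisible hull of $\cO^*(X)$.
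\end{defi}

In the case $\cO^*(X) = \KK^*$, the next lemma is essentially the classification of torsors by their type, see~\cite[Thm.~1.5.1]{CS} and~\cite{HMT}.

\begin{lemma}\label{lift}
Let $\cP$ be a Picard algebra on $X$. Then every free coordinate sheaf $\cB$ on $X$ admits a homomorphism $\cB \to \cP$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the grading group of $\cB$. Consider the map $G(\cB \otimes \cP) \to \Gamma$ sending a unit of degree $(-e,d)$ to $e$. It is onto, because every $\cB_e$ is isomorphic to some $\cP_d$. Its kernel is the divisible group $G(\cP)$. So it has a homomorphic section $e \mapsto u_e$. Write $(-e,\wt{\mu}(e))$ for the degree of $u_e$. Then the maps
$$ \cB_e \to (\cB \otimes \cP)_{(0,\wt{\mu}(e))} = \cP_{\wt{\mu}(e)}, \qquad g \mapsto u_e \cdot (g \otimes 1) $$
form a homomorphism $\cB \to \cP$.
\end{proof}

\begin{prop}\label{picexist}
There is a Picard algebra $\cP_X$ on $X$. Every homomorphism between Picard algebras on $X$ is an isomorphism; in particular, $\cP_X$ is unique up to isomorphism. If $\cO^*(X)$ is divisible, then $\cP_X$ is graded by $\Pic(X)$.
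\end{prop}

\begin{proof}
Let $\cR$ be the tensor product of the algebras $\bigoplus_{n \in \ZZ} L^{\otimes n}$, where $L$ runs through representatives of $\Pic(X)$. Let $E$ be a divisible hull of $\cO^*(X)$, and extend the inclusion $\cO^*(X) \to E$ to a homomorphism $\varepsilon \colon G(\cR) \to E$. Let $\cO_X[E]$ be the $E$-graded group algebra, with basis $\chi^a$, $a \in E$. Then $\cR' := \cR \otimes \cO_X[E]$ is a free coordinate sheaf, and
$$ G(\cR') \to E, \qquad u \otimes \chi^a \mapsto \varepsilon(u)a $$
is a surjection restricting to the identity on $\cO^*(X)$. Therefore its kernel $N$ is mapped injectively to the grading group $\Lambda'$ of $\cR'$.

We use $N$ in the manner of the shifting families of~\cite[Sec.~3]{BH}. Set $\cP := \cR'/\gen{n-1; \; n \in N}$, graded by $\Lambda'/\deg(N)$. For $d \in \Lambda'$, the component $\cP_{[d]}$ consists of the $N$-coinvariants of $\bigoplus_{n \in N} n\cR'_d$. Hence $\cR'_d \to \cP_{[d]}$ is an isomorphism. It follows that $\cP$ is a free coordinate sheaf, that every line bundle occurs among its components, and that $G(\cP) = G(\cR')/N = E$.

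A homomorphism $\cP \to \cP'$ of Picard algebras gives a map of the sequences~$(*)$ which is the identity on $\cO^*(X)$ and on $\Pic(X)$. The kernel of $G(\cP) \to G(\cP')$ meets $\cO^*(X)$ trivially, so it is trivial. The image is divisible and thus has a complement, which is trivial for the same reason. By the five lemma, the map of grading groups is bijective, and Remark~\ref{basic}~(iv) shows that $\cP \to \cP'$ is an isomorphism. Uniqueness follows from Lemma~\ref{lift}, and the last assertion from~$(*)$.
\end{proof}

In general, the grading group is an extension of $\Pic(X)$ by the torsion group $E/\cO^*(X)$. Already for smooth varieties, such an enlargement cannot be avoided:

\begin{exam}\label{torus}
The Picard algebra of $X = \Spec(\KK[t,t^{-1}])$ is $\KK[t^a; \; a \in \QQ]$, graded by $\QQ/\ZZ$. For $n \ge 2$, let $F := x^{n-1}y + z^n$ and $Y := \PP^2 \setminus V(F)$. Then $Y$ has constant units and Picard group $\ZZ/n\ZZ$, and its Picard algebra is $\KK[x,y,z]/\gen{F-1}$. Consider $\varphi \colon X \to Y$, $t \mapsto [1:t:0]$. Any homomorphism from $\varphi^*\cP_Y$ to a coordinate sheaf $\cA$ on $X$ sends $x$ to a homogeneous unit $u$ with $u^n = t^{-1}$. The degree of $u$ has order exactly $n$. So, if all these morphisms are to lift to $\cA$, then the grading group of $\cA$ has elements of every finite order, although $\Pic(X)$ is trivial.
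\end{exam}

\section{Divisorial schemes}\label{section3}

Let $X$ be divisorial. As every line bundle is a component of $\cP_X$, Remark~\ref{basic}~(iv) shows that $\cP_X$ is ample. We write $P(X)$ for the associated graded quasiaffine algebra. Our aim in this section is to recognize these algebras.

\begin{defi}\label{pictype}
A freely graded quasiaffine algebra $(A,I)$ with grading group $\Lambda$ is {\em of Picard type} if it satisfies the following conditions.
\begin{enumerate}
\item The homogeneous units of $A$ form a divisible hull of $A_0^*$.
\item Let $(a_{ij})$ be a finite matrix with $a_{ij} \in A_{d_i+e_j}$, where $d_i, e_j \in \Lambda$. Suppose that its $(2 \times 2)$-minors vanish and that $I \subset \sqrt{\gen{a_{ij}; \; i,j}}$. Then there are $c \in \Lambda$, $u_i \in A_{d_i-c}$ and $v_j \in A_{e_j+c}$ with $a_{ij} = u_iv_j$ for all $i,j$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{matrices}
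Let $(A,I)$ arise from a free ample coordinate sheaf $\cA$ on $X$. Then Condition~\ref{pictype}~(ii) holds if and only if $\Lambda \to \Pic(X)$ is onto.
\end{lemma}

\begin{proof}
A matrix with $a_{ij} \in A_{d_i+e_j}$ is the same as a map of vector bundles
$$ \alpha \colon \bigoplus_j \cA_{-e_j} \to \bigoplus_i \cA_{d_i}. $$
The hypotheses of~\ref{pictype}~(ii) say that the $(2 \times 2)$-minors of $\alpha$ vanish and that near each point some entry is invertible. Equivalently, $\alpha$ is a surjection onto a line bundle $L$, followed by a locally split injection. The conclusion says that $\alpha$ factors through some $\cA_c$. This is so if $L \cong \cA_c$. Conversely, the two maps of such a factorization vanish nowhere, and hence $L \cong \cA_c$.

It remains to see that every line bundle $L$ comes from such an $\alpha$. Since $\wh{X}$ is quasiaffine, $q^*L$ is generated by finitely many global sections. Their homogeneous components are sections $s_j$ of bundles $L \otimes \cA_{e_j}$ without a common zero on $X$. They give a surjection $\bigoplus_j \cA_{-e_j} \to L$. In the same way we get a surjection $\bigoplus_i \cA_{-d_i} \to L^{-1}$. Its dual is a locally split injection $L \to \bigoplus_i \cA_{d_i}$.
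\end{proof}

\begin{thm}\label{equiv}
The assignment $X \mapsto P(X)$ is a contravariant equivalence from the category of divisorial $k$-schemes to the category of algebras of Picard type. A quasi-inverse is given by passing to the quotient.
\end{thm}

\begin{proof}
For $\varphi \colon X \to Y$, the sheaf $\varphi^*\cP_Y$ is free, so it maps to $\cP_X$ by Lemma~\ref{lift}. By Corollary~\ref{criterion}, we have a fully faithful functor. Its values are of Picard type by Lemma~\ref{matrices}.

Let $(A,I)$ be of Picard type. By Lemma~\ref{objects}, it arises from a free ample coordinate sheaf $\cA$ on a scheme $X$. The charts of $\cA$ are sections of line bundles with affine nonvanishing loci, so $X$ is divisorial. By Lemma~\ref{matrices}, the sheaf $\cA$ is a Picard algebra. Proposition~\ref{picexist} gives $(A,I) \cong P(X)$, even as graded rings with an ideal.
\end{proof}

\begin{rem}\label{compare}
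Let $X$ be a variety as in~\cite[Sec.~5]{BH}. By~\cite[Lemma~3.5]{BH}, the $\Pic(X)$-graded sheaf used there is a Picard algebra. The class of closing subalgebras in~\cite{BH} and our ideal $I$ both describe the open subscheme $\wh{X} \subset \Spec(A)$. In both settings, the homomorphisms are the equivariant morphisms $\wh{X} \to \wh{Y}$, see~\cite[Prop.~2.8]{BH}. Since all homogeneous units are constant, Proposition~\ref{morphisms}~(iii) shows that the two notions of equivalence agree. Hence $P$ restricts to the functor of~\cite[Thm.~5.7]{BH}.
\end{rem}

\section{The homogeneous coordinate ring functor}\label{section4}

In this section we prove the main result. Throughout, $X$ is a quasicompact scheme with affine diagonal. Such a scheme may have too few line bundles, and we supplement them with the following sheaves.

\begin{defi}
A coordinate sheaf $\cS$ is {\em standard} if it is graded by some $\ZZ^r$, with canonical basis $e_1, \ldots, e_r$, and the components $\cS_{\pm e_i}$ are $\cO_X$-modules of finite type which generate $\cS$ as an algebra.
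\end{defi}

Pullbacks and finite tensor products of standard sheaves are standard. The isomorphism classes of standard sheaves on $X$ form a set.

Examples arise as follows. In a quasicoherent $\ZZ^r$-graded algebra containing $\cO_X$, take quasicoherent submodules $\cM_i$, $\cN_i$ of finite type in the degrees $e_i$, $-e_i$ such that $\cM_i\cN_i \subset \cO_X$. The subalgebra they generate has the components $\cO_X$, $\cM_i$, $\cN_i$ in the degrees $0$, $e_i$, $-e_i$, and so it is standard.

\begin{lemma}\label{module}
Let $\iota \colon U \to X$ be the inclusion of an affine open set, and let $\cI$ be a quasicoherent ideal with zero set $X \setminus U$. Then there is a quasicoherent submodule $\cM \subset \iota_*\cO_U$ of finite type such that $1$ is a global section of $\cI\cM$.
\end{lemma}

\begin{proof}
The morphism $\iota$ is affine, and $U \cap V(\cI)$ is empty. Hence $\cI \cdot \iota_*\cO_U = \iota_*\cO_U$. Moreover, $\iota_*\cO_U$ is the directed union of its quasicoherent submodules of finite type~\cite[Tag~01PG]{St}. Since $X$ is quasicompact, one of them is as required.
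\end{proof}

\begin{lemma}\label{amplestandard}
There is an ample standard sheaf on $X$.
\end{lemma}

\begin{proof}
The statement does not involve $k$. By absolute noetherian approximation, $X$ is the limit of a directed system of schemes of finite type over $\ZZ$ with affine transition maps. A finite affine cover of $X$ has affine pairwise intersections, and it comes from a cover with the same properties at some finite stage, see~\cite[Tags~01ZA, 01Z4, 01Z6]{St}. Thus $X$ is affine over a noetherian scheme with affine diagonal. By Remark~\ref{basic}~(iii), we may assume that $X$ is noetherian.

It suffices to find, for each affine open $U \subset X$, a standard sheaf with a chart belonging to $U$; the tensor product over a finite cover is then ample. We use a variant of the extended Rees algebra. Let $\cI$ be a coherent ideal with zero set $X \setminus U$. The kernel of $\cO_X \to \iota_*\cO_U$ is annihilated by a power of $\cI$. By the Artin--Rees lemma, we may replace $\cI$ by a power which meets this kernel trivially. Then we can view $\cI$ as a subsheaf of $\iota_*\cO_U$. Choose $\cM$ as in Lemma~\ref{module}. The coherent sheaf $\cM/\cI$ vanishes on $U$, so $\cI^a\cM \subset \cI$ holds for some $a \ge 1$.

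Consider the $\ZZ$-graded algebra
$$ \cC := (\iota_*\cO_U)[t,t^{-1}] \times \cO_X/\cI, $$
where $t$ has degree one and the second factor has degree zero. The map $\cO_X \to \cC$ is injective and takes $\cI$ onto $\cI \times 0$. Therefore $\cM t \times 0$ and $\cI^a t^{-1} \times 0$ generate a standard sheaf $\cS \subset \cC$. Its global section $f := (t,0)$ is a unit over $U$, because $\cS|_U = \cO_U[t,t^{-1}]$. On the other hand, $f$ is a section of $\cI\cS$ and thus vanishes at all points lying over $X \setminus U$. So $f$ is a chart for $U$.
\end{proof}

\begin{defi}\label{exhaustive}
A set $\fS$ of standard sheaves on $X$ is {\em exhaustive} if every standard sheaf on $X$ admits a homomorphism to
$$ \cA_{\fS} := \cP_X \otimes \bigotimes_{\cS \in \fS} \cS. $$
\end{defi}

For example, a system of representatives of all isomorphism classes is exhaustive. Much smaller exhaustive sets will be found in the next section.

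\begin{prop}\label{pullback}
Let $X$ and $Y$ be quasicompact schemes with affine diagonal, and let $\fS$ and $\fS'$ be exhaustive sets on $X$ and $Y$, respectively. Then $\cA_{\fS}$ is ample, and for every morphism $\varphi \colon X \to Y$ there is a homomorphism $\varphi^*\cA_{\fS'} \to \cA_{\fS}$.
\end{prop}

\begin{proof}
By Lemma~\ref{amplestandard}, an ample sheaf maps to $\cA_{\fS}$. So $\cA_{\fS}$ is ample. Next,
$$ \varphi^*\cA_{\fS'} = \varphi^*\cP_Y \otimes \bigotimes_{\cS \in \fS'} \varphi^*\cS. $$
The first factor is free, so it maps to $\cP_X \subset \cA_{\fS}$ by Lemma~\ref{lift}. The other factors are standard, so they map to $\cA_{\fS}$ as well. Now apply Remark~\ref{basic}~(ii).
\end{proof}

Choose an exhaustive set $\fS$ on each $X$. The {\em homogeneous coordinate ring} $A(X)$ is the graded quasiaffine algebra associated to $\cA_{\fS}$. It contains $\cP_X(X)$ as the sum of the components whose degrees lie in the grading group of $\cP_X$.

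\begin{thm}\label{main}
The assignment $X \mapsto A(X)$ is a fully faithful contravariant functor from the category of quasicompact $k$-schemes with affine diagonal to the category of graded quasiaffine algebras, and the quotient of $A(X)$ is naturally isomorphic to $X$. Different choices of exhaustive sets give canonically isomorphic functors. No other schemes occur as quotients of graded quasiaffine algebras.
\end{thm}

\begin{proof}
The first statement follows from Proposition~\ref{pullback} and Corollary~\ref{criterion}. For two exhaustive sets on $X$, Proposition~\ref{pullback} gives homomorphisms in both directions which induce the identity of $X$. By Proposition~\ref{morphisms}~(ii), their classes are uniquely determined, mutually inverse and natural in $X$. The last statement is part of Lemma~\ref{objects}.
\end{proof}

\section{Normal varieties}\label{section5}

For normal schemes, the homogeneous coordinate ring can be expressed through Weil divisors. We use this to compare it with the Cox ring and to decide when it can be realized in finite type.

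Let $X$ be a normal scheme with affine diagonal and function field $F$. Given Weil divisors $D_1, \ldots, D_r$ on $X$, we denote by
$$ \cT(D_1, \ldots, D_r) \subset F[t_1^{\pm 1}, \ldots, t_r^{\pm 1}] $$
the standard sheaf generated by the modules $\cO(D_i)t_i$ and $\cO(-D_i)t_i^{-1}$. Products of fractional ideals are always formed inside $F$, without passing to reflexive hulls.

\begin{lemma}\label{weil}
Every standard sheaf $\cS$ on $X$ admits a homomorphism to some $\cT(D_1, \ldots, D_r)$.
\end{lemma}

\begin{proof}
The generic stalk $S$ of $\cS$ is a $\ZZ^r$-graded ring with $S_0 = F$. Let $\Gamma \subset \ZZ^r$ be the group of degrees of its homogeneous units. For $d \in \Gamma$, every nonzero element of $S_d$ is a unit. Hence the $S_d$ with $d \notin \Gamma$ span an ideal. Since $\Gamma$ is free, the factor ring is a Laurent polynomial ring over $F$. So there is an $F$-algebra homomorphism $\varepsilon \colon S \to F$ which is nonzero on $S_d$ exactly for $d \in \Gamma$.

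Let $\mathfrak{a}_i$ and $\mathfrak{b}_i$ be the images of $\cS_{e_i}$ and $\cS_{-e_i}$ under $\varepsilon$. They are coherent subsheaves of $F$ with $\mathfrak{a}_i\mathfrak{b}_i \subset \cO_X$, and they are either both zero or both nonzero. In the first case put $D_i := 0$. In the second, let $\cO(D_i)$ be the reflexive hull of $\mathfrak{a}_i$; then $\mathfrak{b}_i \subset (\cO_X : \mathfrak{a}_i) = \cO(-D_i)$. Sending a section $s$ of $\cS_d$ to $\varepsilon(s)t^d$ gives the desired homomorphism.
\end{proof}

\begin{lemma}\label{onesheaf}
Let $E_1, \ldots, E_m$ be Weil divisors, where $m \ge 0$. Suppose that every Weil divisor can be written as $D = C + \sum n_jE_j$, with $C$ Cartier and $n_j \ge 0$, such that for both signs
$$ \cO(\pm D) = \cO(\pm C) \cdot \cO(\pm E_1)^{n_1} \cdots \cO(\pm E_m)^{n_m}. $$
Then the single sheaf $\cT(E_1, \ldots, E_m)$ forms an exhaustive set.
\end{lemma}

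\begin{proof}
By Lemma~\ref{weil}, we only have to treat the sheaves $\cT(D_1, \ldots, D_r)$. Write $D_i = C_i + \sum n_{ij}E_j$ as in the hypothesis. The substitution $t_i \mapsto t_i \prod_j t_{r+j}^{n_{ij}}$ maps $\cT(D_1, \ldots, D_r)$ to
$$ \cT(C_1, \ldots, C_r, E_1, \ldots, E_m) = \cT(C_1, \ldots, C_r) \otimes \cT(E_1, \ldots, E_m). $$
The equality holds because $\cT(C_1, \ldots, C_r)$ is free. For the same reason, this factor maps to $\cP_X$ by Lemma~\ref{lift}.
\end{proof}

The case $m = 0$ gives:

\begin{coro}\label{locfact}
If $X$ is locally factorial, then the empty set is exhaustive, and with this choice $A(X) = P(X)$. \qed
\end{coro}

For the rest of the section, let $X$ be a normal variety with affine diagonal and $\cO^*(X) = \KK^*$. Let $\iota \colon X' \to X$ be the inclusion of the smooth locus. We have $\cO^*(X') = \KK^*$ and $\Pic(X') = \Cl(X)$. Therefore $\cR := \iota_*\cP_{X'}$ is a coordinate sheaf graded by $\Cl(X)$, with $\cR_{[D]} \cong \cO(D)$. It is the {\em Cox sheaf} of $X$, and $\cR(X)$ is the {\em Cox ring}. By the uniqueness in Proposition~\ref{picexist}, this agrees with the constructions of~\cite{ADHL,HMT}. In particular, $P(X)$ is the Cox ring if $X$ is locally factorial.

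\begin{prop}\label{ontocox}
For any exhaustive set $\fS$ on $X$, there is a homomorphism $\cA_{\fS} \to \cR$ which is surjective on the grading groups and on the sections over every open set. Thus the Cox ring is a graded quotient of $A(X)$.
\end{prop}

\begin{proof}
Proposition~\ref{pullback} and Corollary~\ref{locfact} give a homomorphism $\iota^*\cA_{\fS} \to \cP_{X'}$, and hence $\cA_{\fS} \to \cR$. For a Weil divisor $D$, compose it with a homomorphism $\cT(D) \to \cA_{\fS}$. In degree one we get a map $\cO(D) \to \cR_c$ with some $c \in \Cl(X)$. This is an isomorphism over $X'$, where $\cT(D)$ is free. So $c = [D]$, and, both sheaves being reflexive, the map is an isomorphism on $X$. As it factors through a component of $\cA_{\fS}$, the assertion follows.
\end{proof}

\begin{thm}\label{finite}
The following statements are equivalent:
\begin{enumerate}
\item For a suitable exhaustive set, the grading group of $A(X)$ is finitely generated and $\wh{X}$ is of finite type over $\KK$.
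\item The group $\Cl(X)$ is finitely generated, and the Cox sheaf is locally of finite type.
\end{enumerate}
\end{thm}

The point of the proof is to split $\cO(D)$ and $\cO(-D)$ simultaneously into products of finitely many fixed sheaves. We use the theorem of Maclagan~\cite[Thm.~1.1]{Ma}: any infinite set of monomial ideals in a polynomial ring in finitely many variables over a field has two distinct members one of which contains the other. The argument is adapted from her treatment of atomic fibers in~\cite[Sec.~3]{Ma}.

\begin{lemma}\label{atoms}
Let $R$ be a $\ZZ^n$-graded ring which is finitely generated over $R_0$. Then there is a finite set $\Sigma \subset \ZZ^n$ such that every $d \in \ZZ^n$ is a sum $d_1 + \ldots + d_l$ with $l \ge 0$, $d_i \in \Sigma$ and
$$ R_d = R_{d_1} \cdots R_{d_l}, \qquad R_{-d} = R_{-d_1} \cdots R_{-d_l}. $$
\end{lemma}

\begin{proof}
The statement passes to graded factor rings. So we may assume that $R$ is a polynomial ring over $R_0$ in homogeneous variables $x_1, \ldots, x_m$. After adding variables, we may also assume that all $\pm e_i$ occur as degrees of variables, and that some permutation of the variables reverses the sign of all degrees. Then the second equality follows from the first.

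Let $M_d$ be the set of monomials of degree $d$; it is not empty. Write $d = d^+ - d^-$ with nonnegative vectors of disjoint supports, and let $|d|$ be the sum of the entries of $d^+ + d^-$. Consider the monomial ideals
$$ J_d := y^{d^+} z^{d^-} \gen{M_d} \subset \QQ[x_1, \ldots, x_m, y_1, \ldots, y_n, z_1, \ldots, z_n]. $$
Suppose $J_d \subset J_e$. Then $e^{\pm} \le d^{\pm}$ holds componentwise, and every member of $M_d$ is divisible by a member of $M_e$. Hence
$$ |d-e| = |d| - |e|, \qquad R_d = R_eR_{d-e}. $$
In particular, the $J_d$ are pairwise distinct. Let $\Sigma$ consist of those $e \ne 0$ for which $J_e$ is maximal among the $J_d$ with $d \ne 0$. By Maclagan's theorem, $\Sigma$ is finite. By the ascending chain condition, every $J_d$ with $d \ne 0$ lies in some $J_e$ with $e \in \Sigma$. Induction on $|d|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
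Proposition~\ref{ontocox} shows that (i) implies~(ii). Assume~(ii). Choose a homomorphism $d \mapsto D_d$ from $\ZZ^n$ to the group of Weil divisors such that $\ZZ^n \to \Cl(X)$ is onto, and set $\cD := \bigoplus_d \cO(D_d)$. Lemma~\ref{lift}, applied on $X'$, gives a homomorphism $\cD \to \cR$ which is bijective in each degree. For $d$ in the kernel $N$ of $\ZZ^n \to \Cl(X)$, let $u_d \in \cD_d(X)$ be the preimage of $1$. Over an affine open $U$, the algebra $\cD(U)$ is generated by homogeneous preimages of homogeneous generators of $\cR(U)$, together with the $u_{\pm d}$, where $d$ runs through a basis of $N$. So it is finitely generated.

Apply Lemma~\ref{atoms} to the product of the rings $\cD(U)$ over a finite affine cover of $X$. Since every Weil divisor is the sum of a principal divisor and some $D_d$, the divisors $D_e$, $e \in \Sigma$, satisfy the hypothesis of Lemma~\ref{onesheaf}. Thus a single standard sheaf $\cT$ is exhaustive. The grading group $\Pic(X) \subset \Cl(X)$ of $\cP_X$ is finitely generated. Hence $\cP_X$ is locally generated by finitely many units, and $\cP_X \otimes \cT$ satisfies~(i).
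\end{proof}

Suppose that $\Cl(X)$ is finitely generated. Then~\ref{finite}~(ii) holds if $X$ is $\QQ$-factorial, since $\cR$ is then a finite module over its $\Pic(X)$-graded part. It also holds if the Cox ring is finitely generated: $\cR$ is ample by Proposition~\ref{ontocox}, so it is locally given by localizations $\cR(X)_f$. This includes all toric varieties without torus factors.

\begin{exam}
Let $Y := \Spec(\KK[x^2,xy,y^2])$. Then $\Pic(Y)$ is trivial, and $\Cl(Y)$ has order two, generated by the line $E$ with ideal $\gen{x^2,xy}$. By Lemma~\ref{onesheaf}, the sheaf $\cT(E)$ is exhaustive. With $a = t$, $b = ty/x$, $c = x^2/t$ and $d = xy/t$, we obtain
$$ A(Y) = \KK[a,b,c,d]/\gen{ad-bc}, \qquad \deg(a,b,c,d) = (1,1,-1,-1). $$
Consider the morphism $\Spec(\KK[s]) \to Y$ given by $(x^2,xy,y^2) \mapsto (s,0,0)$. Lifting it to the Cox ring $\KK[x,y]$ requires a square root of $s$, see~\cite[Ex.~1.1.1]{BB}. In our coordinates it is given by $(a,b,c,d) \mapsto (1,0,s,0)$. It is also given by $(a,b,c,d) \mapsto (s,0,1,0)$. So for gradings that are not free, equivalent homomorphisms need not differ by units.
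\end{exam}

\section{The range of free gradings}\label{section6}

The functors $A$ and $P$ agree on locally factorial schemes, but, as the last example illustrates, $A(X)$ need not be freely graded for divisorial $X$. We conclude by showing that every functor reaching beyond divisorial schemes has this feature.

\begin{thm}\label{sharp}
Let $(B,J)$ be a graded quasiaffine algebra whose quotient $Y$ is not divisorial. Then there are a scheme $X$ with an ample line bundle and a morphism $\varphi \colon X \to Y$ of finite type which is not induced by any homomorphism from $(B,J)$ to a freely graded quasiaffine algebra with quotient $X$. If $Y$ is a variety, or a normal variety, then $X$ can be chosen with the same property.
\end{thm}

\begin{proof}
Let $g_1, \ldots, g_n$ be an atlas of $(B,J)$, and let $V_j \subset Y$ be the corresponding affine open sets. Choose a cover of $Y$ by nonempty affine open sets $U_1, \ldots, U_r$, with repetitions, such that every point lies in at least $n+1$ of them.

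We first construct $X$. For each $U_i$, take an ideal $\cI_i$ and a module $\cM_i$ as in Lemma~\ref{module}, and write $t_i$ for the section $1$ of $\cM_i$. Then $t_i$ is a basis of $\cM_i$ over $U_i$, and it vanishes in the fibres of $\cM_i$ over $Y \setminus U_i$. Set
$$ X := D_+(t_1) \cup \ldots \cup D_+(t_r) \subset \Proj_Y \Sym(\cM_1 \oplus \ldots \oplus \cM_r), $$
and let $\varphi \colon X \to Y$ be the projection. The morphism $D_+(t_i) \to Y$ is affine and has its image in $U_i$. So each $D_+(t_i)$ is an affine scheme, and $\cO(1)$ is ample on $X$.

For a nonempty $S \subset \{1, \ldots, r\}$, put $U_S := \bigcap_{i \in S} U_i$, and let $\PP_S$ be the projective space with the coordinates $t_i$, $i \in S$. Projecting onto the summands $\cM_i$ with $i \in S$ defines morphisms over $Y$
$$ \sigma_S \colon U_S \times \PP_S \to X. $$
For $S \subset S'$, the maps $\sigma_S$ and $\sigma_{S'}$ agree on $U_{S'} \times \PP_S$. The argument below uses nothing about $X$ except the existence of such a compatible family.

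If $Y$ is a variety, we may therefore replace $X$ by its reduction. If $Y$ is a normal variety, let $V := U_1 \cap \ldots \cap U_r$, and replace $X$ by the normalization of the closure of $\varphi^{-1}(V) = V \times \PP^{r-1}$. The new scheme is finite over the old one and agrees with it over $V$. Since $U_S \times \PP_S$ is normal, the $\sigma_S$ lift to it, uniquely and hence compatibly.

Next we show that certain sections descend from $X$ to $Y$. Let $s$ be a global section of a line bundle $L$ on $X$. For $y \in Y$, let $S(y) := \{i; \; y \in U_i\}$, and let $\PP_y$ be the fibre of $U_{S(y)} \times \PP_{S(y)}$ over $y$. It has dimension at least $n \ge 1$. Let $\delta(y)$ be the degree of the pullback of $L$ to $\PP_y$. For $y' \in U_{S(y)}$, the fibre of $U_{S(y)} \times \PP_{S(y)}$ over $y'$ is a linear subspace of $\PP_{y'}$ of positive dimension. Consequently $\delta$ is locally constant, and $Y^0 := \delta^{-1}(0)$ is open and closed in $Y$.

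Over $U_S \cap Y^0$, the bundle $\sigma_S^*L$ is trivial on all fibres. By cohomology and base change, its direct image $L_S$ is a line bundle, and $\sigma_S^*L$ is the pullback of $L_S$. The section $s$ gives a section $s_S$ of $L_S$. For $S \subset S'$, restriction from $\PP_{S'}$ to $\PP_S$ is an isomorphism $L_{S'} \to L_S$ over $U_{S'} \cap Y^0$ which takes $s_{S'}$ to $s_S$. These isomorphisms are transitive. So the pairs $(L_{\{i\}}, s_{\{i\}})$ glue: the sets $S$ with two elements provide the transition maps, and those with three elements the cocycle condition. Extending by the zero section of the trivial bundle on $Y \setminus Y^0$, we obtain a section $s'$ of a line bundle on $Y$ with
\begin{equation}\label{descent}
Y_{s'} = \{ y \in Y; \; \delta(y) = 0, \ s|_{\PP_y} \ne 0 \} \subset \varphi(X_s).
\end{equation}

Now suppose that $\varphi$ is induced by a homomorphism $\mu$ to a freely graded algebra. Then the $s_j := \mu(g_j)$ are sections of line bundles on $X$ without a common zero, and $\varphi(X_{s_j}) \subset V_j$. By~(\ref{descent}), the set $Y_{s_j'}$ is contained in $V_j$. Being the nonvanishing locus of a section of a line bundle on $V_j$, it is affine.

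Let $y \in Y$. On $\PP_y$, the $s_j$ of negative degree vanish identically. Those of positive degree have a common zero, because there are at most $n \le \dim \PP_y$ of them. Hence some $s_j$ has degree zero on $\PP_y$ and does not vanish there, which means $y \in Y_{s_j'}$. So the affine sets $Y_{s_j'}$ cover $Y$, and $Y$ is divisorial. This is a contradiction.
\end{proof}

\begin{rem}
The proof does not use that $\wh{Y} \to Y$ is a good quotient. It only needs that $\wh{Y}$ is covered by finitely many sets $D(g_j)$, with $g_j$ homogeneous, each of which maps into an affine open subset of $Y$. So the obstruction persists for weaker notions of a quotient.
\end{rem}

\begin{rem}
The obstruction is already visible within the setting of~\cite{BH}. Let $\KK$ have characteristic zero, and let $Y$ be a nondivisorial separated normal variety with constant units and finitely generated class group. Complete toric threefolds with trivial Picard group~\cite{Ei} are examples. The normal quasiprojective variety $X$ constructed above contains $V \times \PP^{r-1}$ as an open subset, so $\Cl(X)$ and $\Pic(X)$ are finitely generated. On this subset, any unit of $X$ comes from a function on $V$. By means of the $\sigma_{\{i\}}$, that function extends to a unit of $Y$, and so it is constant. Thus $X$ is one of the varieties of~\cite[Thm.~5.7]{BH}, and the functor given there has no extension to $Y$ compatible with quotients.
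\end{rem}

\end{document}
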